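\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Making the Gradient Small with the Plain Stochastic Gradient Method for Smooth Convex Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic gradient (SG) method is widely regarded as far from optimal for finding near-stationary points of convex functions, and the known near-optimal methods rely on recursive regularization. We show that a suitable stepsize schedule is enough. For $L$-smooth convex objectives, initial distance $R$, and noise variance $\sigma^2$, we determine the worst-case expected squared gradient norm of the last iterate for every schedule with stepsizes in $[0,\sqrt2/L]$. The formula is accurate within a factor of five, and it is exact when the last stepsize is at least $1/L$. Constant steps followed by geometric decay reach gradient norm $\epsilon$ in $\mathcal O(LR/\epsilon+\sigma^2\epsilon^{-2}\log^2(LR/\epsilon))$ iterations. No nonnegative schedule improves the second term, and the optimal error after $N$ steps is $(\frac14+o(1))\sigma^2\log^2N/N$. Analogous results hold under a bound on the initial objective gap, where the SG method was thought to need order $\epsilon^{-4}$ iterations. Schedules that ignore the horizon are polynomially slower. Finally, large stepsizes reduce the first term to $(LR/\epsilon)^{r}(1+\sigma^2/\epsilon^2)^{1-r}$ with $r\approx0.7864$. The upper bounds all follow from one composition rule, proved by comparing a run of the method with a conditionally independent copy.
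\end{abstract}

\section{Introduction}
This paper concerns the unconstrained problem
\begin{equation*}
\min_{x\in\R^d}f(x),
\end{equation*}
where $f$ is convex and $\nabla f$ is $L$-Lipschitz. The goal is a point at which $\norm{\nabla f}$ is at most $\epsilon$. After dividing $f$ by $L$ we may take $L=1$, and we write $\mathcal F$ for the resulting class. The starting point $x_0$ is deterministic, and we treat two standard initial conditions. In the \emph{distance setting}, $\norm{x_0-x_\star}\le R$ for some minimizer $x_\star$. In the \emph{gap setting}, $f(x_0)-\inf f\le\Delta$. The parameters $R$, $\Delta$, and $\sigma$ below are positive.

\begin{assumption}[Stochastic oracle]\label{ass:oracle}
Let $\mathcal H_k$ be the history before the $k$th query. At the query point $x_k$, the oracle outputs a vector $g_k$ such that, almost surely,
\begin{equation*}
\E[g_k\mid\mathcal H_k]=\nabla f(x_k)\qquad\text{and}\qquad\E[\norm{g_k-\nabla f(x_k)}^2\mid\mathcal H_k]\le\sigma^2.
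\end{equation*}
\end{assumption}

The stochastic gradient (SG) method is optimal in the noise-dominated regime when the error is measured by the objective value. Its standard guarantee for the gradient norm is only $\mathcal O(\epsilon^{-4})$~\cite{ghadimi2013,foster2019}. Allen-Zhu~\cite{allenzhu2018} reduced this to $\epsilon^{-5/2}$ with simple variants of the method. He reached $\widetilde{\mathcal O}(LR/\epsilon+\sigma^2/\epsilon^2)$ with \emph{recursive regularization}, which solves a sequence of increasingly regularized subproblems. Foster et al.~\cite{foster2019} accelerated that scheme to
\begin{equation}
\mathcal O\Big(\sqrt{LR/\epsilon}\,\log(LR/\epsilon)+\sigma^2\epsilon^{-2}\log^3(\sigma/\epsilon)\Big)\label{eq:foster}
\end{equation}
oracle calls, and proved a lower bound of order $\sqrt{LR/\epsilon}+\sigma^2\epsilon^{-2}\log(LR/\epsilon)$ for general first-order algorithms. Related regularization schemes have recently been developed for monotone problems~\cite{ji2026,lee2026}.

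These works leave open whether the SG method itself can attain the exponent $2$, and the prevailing expectation has been negative. The premise of~\cite{allenzhu2018} is that it does not, and~\cite{foster2019} describes it as apparently far from optimal. In the gap setting, Drori and Shamir~\cite{drori2020} proved an $\Omega(\epsilon^{-4})$ lower bound for several standard stepsize rules, even on convex quadratics. They suggested that more complicated algorithms might be the necessary price of optimality.

Much more is known about other error measures. Grimmer and Shen~\cite{grimmer2026} found the exact worst-case objective gap of the last SG iterate for all stepsizes in $[0,3/(2L)]$, and Condat and Richt\'arik~\cite{condat2026} treated the proximal case. Without noise, the silver schedule~\cite{altschuler2025} accelerates gradient descent through occasional large steps. Composition rules for such schedules appear in~\cite{grimmer2025,zhang2024}, and lower bounds for the objective gap appear in~\cite{ye2026,jeong2026}. Bai and Zhou~\cite{bai2026} carried silver composition over to the SG method, bounding the expected squared distance to the minimizer of a strongly convex function. Their proof evaluates interpolation inequalities between two conditionally independent continuations of the same run. That idea is the starting point of this paper. We show that it controls the gradient norm without strong convexity, and that it is useful even when all steps are small.

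To state the problem precisely, fix a horizon $N\ge1$ and a schedule $\balpha=(\alpha_0,\ldots,\alpha_{N-1})\in\R_{\ge0}^N$, chosen in advance. The plain SG method is
\begin{equation}
x_{k+1}=x_k-\alpha_kg_k,\qquad k=0,\ldots,N-1.\label{eq:sg}
\end{equation}
It uses one sample per iteration, with no averaging, momentum, or regularization. In either setting, its worst-case error is
\begin{equation}
\G_N(\balpha):=\sup\ \E\big[\norm{\nabla f(x_N)}^2\big],\label{eq:error}
\end{equation}
where the supremum is over all dimensions, all $f\in\mathcal F$, all oracles satisfying Assumption~\ref{ass:oracle}, and all admissible $x_0$. We wish to minimize $\G_N$ over schedules.

The paper makes three contributions.
\begin{enumerate}
\item We characterize $\G_N(\balpha)$ for every schedule in $[0,\sqrt2]^N$ (Theorem~\ref{thm:tight}). This gives the exact exponents of constant, linear, and cosine schedules. It also gives the best rates attainable without knowing the horizon, namely $N^{-2/3}$ in the distance setting and $N^{-1/2}$ in the gap setting.
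\item We answer the open question affirmatively. In both settings, the plain SG method needs only $\mathcal O(\epsilon^{-2}\log^2(1/\epsilon))$ iterations (Theorem~\ref{thm:complexity}). For fixed problem parameters and $\epsilon\to0$, this is smaller than~\eqref{eq:foster} by a logarithmic factor. A geometric schedule that depends only on $N$ and $L$ is asymptotically optimal among all nonnegative schedules, including the leading constant (Theorem~\ref{thm:geometric}).
\item We prove a composition rule for gradient-norm guarantees under noise (Theorem~\ref{thm:join}). It covers both short and silver steps, and it yields a polynomial improvement over all short-step schedules when the noise is small (Theorem~\ref{thm:large}).
\end{enumerate}

\subsection{Notation}
Norms are Euclidean, and $\log$ is the natural logarithm. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants. A \emph{short-step schedule} has all its stepsizes in $[0,\sqrt2]$. For any schedule, set
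\begin{equation}
T_k:=1+\sum_{j=k}^{N-1}\alpha_j\quad(0\le k\le N)\qquad\text{and}\qquad V_N(\balpha):=\sum_{k=0}^{N-1}\frac{\alpha_k^2}{T_{k+1}^2}.\label{eq:TV}
\end{equation}
To handle both initial conditions at once, we define $s:=\sigma^2/\epsilon^2$ and
\begin{equation}
\big(I(T),\,\Lambda\big):=
\begin{cases}
(R^2/T^2,\ R/\epsilon)&\text{in the distance setting},\\
(2\Delta/T,\ \Delta/\epsilon^2)&\text{in the gap setting}.
\end{cases}\label{eq:ILambda}
\end{equation}
In both cases, $I(T)\le2\epsilon^2\Lambda/T$ whenever $T\ge\Lambda$. Complexity statements assume $\Lambda\ge2$. For general $L$, stepsizes are divided by $L$, and $\Lambda$ becomes $LR/\epsilon$ or $L\Delta/\epsilon^2$. Finally, $\varrho:=1+\sqrt2$ and $r:=\log_\varrho2\approx0.7864$.

\section{Short Stepsize Schedules}
We begin with a lower bound that holds for all nonnegative schedules. The instance is the sum of Huber functions used in~\cite{grimmer2026}, with thresholds adapted to the gradient norm.

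\begin{proposition}[Lower bound]\label{prop:lower}
For every $\balpha\in\R_{\ge0}^N$,
\begin{equation}
\G_N(\balpha)\ge\sigma^2V_N(\balpha)+
\begin{cases}
R^2/T_0^2&\text{in the distance setting},\\
\Delta/T_0&\text{in the gap setting},
\end{cases}
\qquad\text{and}\qquad V_N(\balpha)\ge\frac{\log^2T_0}{N}.\label{eq:lower}
\end{equation}
In particular, $\G_N(\balpha)\le\epsilon^2$ implies $T_0\ge\Lambda$ and $N\ge s\log^2\Lambda$.
\end{proposition}

\begin{proof}
For $a\ge0$, let $H_a(t)=t^2/2$ if $|t|\le a$, and $H_a(t)=a|t|-a^2/2$ otherwise. Let $e_0,\ldots,e_N$ be the standard basis of $\R^{N+1}$. Put $a_{k+1}=\sigma\alpha_k/T_{k+1}$ for $0\le k<N$, with $a_0=R/T_0$ in the distance setting and $a_0=\sqrt\Delta/\sqrt{T_0}$ in the gap setting. Take
\begin{equation*}
f(x)=\sum_{i=0}^NH_{a_i}(\ip{e_i}{x}),\qquad x_0=a_0T_0e_0,\qquad g_k=\nabla f(x_k)\pm\sigma e_{k+1},
\end{equation*}
with independent uniform signs. Then $f\in\mathcal F$ is minimized at $0$, and $x_0$ is admissible because $\norm{x_0}=a_0T_0$ and $f(x_0)\le a_0^2T_0$.

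Coordinate $i$ is zero before iteration $i$, equals $\pm a_iT_i$ at iteration $i$, and receives no noise afterwards. Since every $T_j\ge1$, it stays on one linear piece of $H_{a_i}$ and equals $\pm a_iT_j$ at each iteration $j\ge i$. Hence $\norm{\nabla f(x_N)}^2=\sum_ia_i^2$, which is the first bound.

Next, $\alpha_k/T_{k+1}=T_k/T_{k+1}-1\ge\log(T_k/T_{k+1})$. These logarithms sum to $\log T_0$, so the Cauchy--Schwarz inequality gives the second bound. The last claim follows from the two bounds.
\end{proof}

The main result of this section is that short steps never do much worse than this instance.

\begin{theorem}[Tight analysis of short-step schedules]\label{thm:tight}
Let $\balpha\in[0,\sqrt2]^N$ and $\mathcal K:=\{k:\alpha_k<1\text{ and }T_{k+1}<2\}$. In both settings,
\begin{equation}
\sqrt{\G_N(\balpha)}\le\Big(I(T_0)+\sigma^2\sum_{k\notin\mathcal K}\frac{\alpha_k^2}{T_{k+1}^2}\Big)^{1/2}+\sigma\Big(\sum_{k\in\mathcal K}\alpha_k^2\Big)^{1/2}.\label{eq:refined}
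\end{equation}
Consequently,
\begin{equation}
\G_N(\balpha)\le5\big(I(T_0)+\sigma^2V_N(\balpha)\big).\label{eq:five}
\end{equation}
In the distance setting, if $\alpha_{N-1}\ge1$, then $\G_N(\balpha)=R^2/T_0^2+\sigma^2V_N(\balpha)$.
\end{theorem}

The proof is given in Section~\ref{sec:guarantees}. By~\eqref{eq:TV}, the noise of each step is charged through the ratio of that step to the total length remaining after it. This ratio should be roughly constant, which common schedules fail to achieve.

\begin{cor}[Polynomial decay to zero]\label{cor:poly}
Fix $q\ge0$ and a family of schedules in $[0,1]^N$, indexed by $N$ and $a\in(0,1]$, with $\alpha_k\asymp a\,((N-k)/N)^q$. The least $N$ for which some $a$ gives $\G_N(\balpha)\le\epsilon^2$ is $\Theta(\Lambda+s\Lambda^{1/(q+1)})$. The constants depend only on the family.
\end{cor}
\begin{proof}
See Appendix~\ref{app:common}.
\end{proof}

Table~\ref{tab:common} lists three such families together with the schedule of Section~\ref{sec:schedule}. Nearly linear decay is optimal for the objective gap when noise dominates~\cite{grimmer2026}, but it is polynomially suboptimal for the gradient norm.

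\begin{table}[ht]
\centering\small
\caption{Order of the number of iterations needed for $\G_N\le\epsilon^2$, with the parameter $a$ or $c$ tuned. The last two columns fix $(R,\Delta,\sigma)$ and let $\epsilon\to0$.}\label{tab:common}
\begin{tabular}{lllll}
\toprule
Schedule & $\alpha_k$ & Iterations & Distance & Gap\\
\midrule
Constant & $a$ & $\Lambda+s\Lambda$ & $\epsilon^{-3}$ & $\epsilon^{-4}$\\
Linear & $a(N-k)/N$ & $\Lambda+s\Lambda^{1/2}$ & $\epsilon^{-5/2}$ & $\epsilon^{-3}$\\
Cosine & $a\cos^2(\pi k/(2N))$ & $\Lambda+s\Lambda^{1/3}$ & $\epsilon^{-7/3}$ & $\epsilon^{-8/3}$\\
Two-phase & $\min\{1,cT_{k+1}\}$ & $\Lambda+s\log^2\Lambda$ & $\epsilon^{-2}\log^2(1/\epsilon)$ & $\epsilon^{-2}\log^2(1/\epsilon)$\\
\bottomrule
\end{tabular}
\end{table}

The next result helps explain the pessimism in earlier work. A single infinite schedule cannot beat the exponents in the first row of the table at all stopping times. For the objective gap of Lipschitz convex functions, the corresponding price is only logarithmic~\cite{kornowski2026}.

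\begin{proposition}[Unknown horizon]\label{prop:anytime}
Let $(\alpha_k)_{k\ge0}$ be any nonnegative sequence, and let $\G_n$ be the error~\eqref{eq:error} of its first $n$ steps. Set $\gamma=2/3$ in the distance setting and $\gamma=1/2$ in the gap setting. Then $\limsup_nn^\gamma\G_n$ is at least $\frac14(R\sigma^2)^{2/3}$ and $\frac14\sigma\sqrt\Delta$, respectively. The choice $\alpha_k=(k+1)^{-\gamma}$ gives $\G_n=\mathcal O(n^{-\gamma})$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:anytime}.
\end{proof}

\section{Composing Stepsize Blocks}
We prove the upper bounds by building schedules from smaller pieces. This section introduces an inequality that bounds the gradient norm and survives composition.

\subsection{Certified Blocks}
For $f\in\mathcal F$, define
\begin{equation*}
p(x):=x-\nabla f(x)\qquad\text{and}\qquad\phi(x):=f(x)-\tfrac12\norm{\nabla f(x)}^2.
\end{equation*}
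The descent lemma gives $\phi(x)\ge f(p(x))\ge\inf f$. Every $f\in\mathcal F$ satisfies the interpolation inequality
$f(y)\ge f(x)+\ip{\nabla f(x)}{y-x}+\frac12\norm{\nabla f(y)-\nabla f(x)}^2$; see~\cite[Theorem~4]{taylor2017}. In the new notation, it reads
\begin{equation}
Q(y,x):=\phi(y)-\phi(x)-\ip{\nabla f(x)}{p(y)-p(x)}\ge0\qquad\forall x,y\in\R^d.\label{eq:Q}
\end{equation}
We also use two standard consequences. For $\alpha\in[0,2]$, the map $x\mapsto x-\alpha\nabla f(x)$ is nonexpansive, and it does not increase the gradient norm.

A \emph{block} is a finite, possibly empty, list of nonnegative stepsizes. Its \emph{duration} is one plus the sum of the stepsizes, and its \emph{size} $|A|$ is one plus their number. For the purpose of analysis only, some steps may be declared \emph{exact}, meaning that they use $\nabla f(x_k)$ instead of $g_k$. Steps are stochastic unless stated otherwise.

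\begin{definition}[Certified block]\label{def:cert}
For $T\ge1$ and $x,y\in\R^d$, let
\begin{equation*}
\Phi_T(x,y):=T^2\norm{\nabla f(x)}^2+2T\big(\phi(x)-\phi(y)\big)+\norm{p(x)-p(y)}^2.
\end{equation*}
A block of duration $T$ is \emph{certified with noise level} $\nu\ge0$ if the following holds for every $f\in\mathcal F$, every admissible oracle, and every deterministic starting point $x$. Its terminal iterate $X$ satisfies
\begin{equation}
\E[\Phi_T(X,y)]\le\norm{x-p(y)}^2+\nu T^2\sigma^2\qquad\forall y\in\R^d.\label{eq:cert}
\end{equation}
\end{definition}

Without noise, \eqref{eq:cert} is a variant of the inequalities that define s-composable~\cite{grimmer2025} and primitive~\cite{zhang2024} schedules. The empty block is certified with noise level zero, because expanding the square gives
\begin{equation}
\Phi_1(x,y)=\norm{x-p(y)}^2-2Q(y,x).\label{eq:empty}
\end{equation}

\subsection{The Composition Rule}
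\begin{theorem}[Joining certified blocks]\label{thm:join}
Let $A$ and $B$ be certified blocks with durations $T_A,T_B$ and noise levels $\nu_A,\nu_B$. Let $\alpha=1+h$ and $T=T_A+T_B+h$. Assume that either
\begin{enumerate}
\item[(a)] $h\ge0$ and $hT\le T_AT_B$, or
\item[(b)] $A$ is empty, $-1\le h\le0$, and $T_B\ge2$.
\end{enumerate}
Then the block $(A,\alpha,B)$, which has duration $T$ and size $|A|+|B|$, is certified with noise level
\begin{equation}
\nu=\nu_B+\frac{\alpha^2}{T_B^2}+\frac{T_A^2}{T^2}\,\nu_A.\label{eq:nu}
\end{equation}
In addition, every block of exact steps with stepsizes in $[0,1]$ is certified with noise level zero.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:join}.
\end{proof}

The deterministic argument applies the certificate of $B$ with $y$ equal to the terminal iterate itself. Under noise this substitution is invalid, since that iterate is correlated with the oracle errors. Following~\cite{bai2026}, we substitute a conditionally independent copy instead.

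Two special cases of (a) will be used. The \texttt{serial} join takes $h=0$, so that durations add. The \texttt{silver} join takes the positive root of $hT=T_AT_B$, which is the step of the s-join in~\cite{grimmer2025}. The names follow~\cite{bai2026}, although the rules here insert a new step between the two blocks.

\subsection{Performance Guarantees}\label{sec:guarantees}
Case (b) does not apply to small steps at the very end of a schedule. We handle those steps by comparison with exact ones.

\begin{lemma}[From certificates to error bounds]\label{lem:guarantee}
Let $\balpha\in\R_{\ge0}^N$ and $0\le m\le N$, with $\alpha_k\le1$ for $k\ge m$. Suppose that declaring the steps $k\ge m$ exact gives a certified block with noise level $\nu$. Then
\begin{equation*}
\sqrt{\G_N(\balpha)}\le\big(I(T_0)+\nu\sigma^2\big)^{1/2}+\sigma\Big(\sum_{k\ge m}\alpha_k^2\Big)^{1/2}.
\end{equation*}
\end{lemma}
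\begin{proof}
Let $\bar x_k=x_k$ for $k\le m$, and continue with exact steps to $\bar x_N$. In the distance setting, take $y=x_\star$ in~\eqref{eq:cert}, so that $p(y)=x_\star$ and $\phi(y)=\inf f$. In the gap setting, take $y=x_0$, which gives
\begin{equation*}
T_0^2\,\E\norm{\nabla f(\bar x_N)}^2\le2T_0\Delta-(T_0-1)\norm{\nabla f(x_0)}^2+\nu T_0^2\sigma^2.
\end{equation*}
In both cases we used $\phi\ge\inf f$, and we obtain $\E\norm{\nabla f(\bar x_N)}^2\le I(T_0)+\nu\sigma^2$.

For $k\ge m$, unbiasedness and nonexpansiveness give $\E\norm{x_{k+1}-\bar x_{k+1}}^2\le\E\norm{x_k-\bar x_k}^2+\alpha_k^2\sigma^2$. Hence $\E\norm{\nabla f(x_N)-\nabla f(\bar x_N)}^2\le\sigma^2\sum_{k\ge m}\alpha_k^2$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $k\in\mathcal K$, then the later stepsizes sum to less than one, so all later indices lie in $\mathcal K$. Thus $\mathcal K=\{m,\ldots,N-1\}$ for some $m\le N$. Declare these steps exact. They form a certified block with noise level zero.

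Now prepend $\alpha_{m-1},\ldots,\alpha_0$ one at a time, using Theorem~\ref{thm:join} with $A$ empty and $T_B=T_{k+1}$. If $\alpha_k<1$, then $T_{k+1}\ge2$ and case (b) applies. If $\alpha_k=1+h\in[1,\sqrt2]$, then $h(1+h)\le1-h\le(1-h)T_B$. This gives $h(1+T_B+h)\le T_B$, so case (a) applies. Step $k$ adds $\alpha_k^2/T_{k+1}^2$ to the noise level, and Lemma~\ref{lem:guarantee} yields~\eqref{eq:refined}.

For $k\in\mathcal K$ we have $\alpha_k^2\le4\alpha_k^2/T_{k+1}^2$. The inequality $(\sqrt u+2\sqrt w)^2\le5(u+w)$ then gives~\eqref{eq:five}. If $\alpha_{N-1}\ge1$, then $\mathcal K$ is empty, and in the distance setting~\eqref{eq:refined} matches Proposition~\ref{prop:lower}.
\end{proof}

\section{Predetermined Schedules for a Known Horizon}\label{sec:schedule}
\subsection{Definition of the Schedules}
Geometrically decaying stepsizes have been studied before for other error measures~\cite{ge2019,li2021}. Here they arise from keeping the ratio $\alpha_k/T_{k+1}$ in~\eqref{eq:TV} constant.

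\begin{definition}[Geometric and two-phase schedules]\label{def:schedules}
For $T>1$, the \emph{geometric schedule} $\mathcal E_N(T)$ is
\begin{equation*}
\alpha_k=c\,(1+c)^{N-1-k},\qquad\text{where }c=T^{1/N}-1.
\end{equation*}
For $c\in(0,1]$, the \emph{two-phase schedule} is defined backward from $T_N=1$ by $\alpha_k=\min\{1,cT_{k+1}\}$. It consists of unit steps followed by geometrically decreasing steps.
\end{definition}

\subsection{Convergence Analysis}
\begin{theorem}[Performance and optimality of geometric decay]\label{thm:geometric}
For $N\ge3$, the schedule $\mathcal E_N(N/\log N)$ satisfies
\begin{equation}
\G_N\le11\sigma^2\frac{\log^2N}{N}+
\begin{cases}
5R^2\log^2N/N^2&\text{in the distance setting},\\
10\Delta\log N/N&\text{in the gap setting}.
\end{cases}\label{eq:explicit}
\end{equation}
Moreover, for fixed $(R,\Delta,\sigma)$ and $N\to\infty$,
\begin{equation}
\inf_{\balpha\in\R_{\ge0}^N}\G_N(\balpha)=(\beta^2+o(1))\,\sigma^2\frac{\log^2N}{N},\label{eq:sharp}
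\end{equation}
with $\beta=\frac12$ in the distance setting and $\beta=1$ in the gap setting. These rates are attained by $\mathcal E_N(\sqrt N)$ and $\mathcal E_N(N/\log N)$, respectively.
\end{theorem}
\begin{proof}
For $\mathcal E_N(T)$ we have $T_k=(1+c)^{N-k}$, so $T_0=T$ and $V_N=Nc^2$. Its largest step is $\alpha_0=T(1-T^{-1/N})\le T\log T/N$. This is at most one for both choices of $T$, so Theorem~\ref{thm:tight} applies. Since $T\le N$, we have $c\le N^{1/N}\log N/N\le e^{1/e}\log N/N$. Substituting into~\eqref{eq:five} gives~\eqref{eq:explicit}.

The steps indexed by $\mathcal K$ are each at most $2c$, and they sum to less than $2$. By~\eqref{eq:refined},
\begin{equation*}
\sqrt{\G_N}\le\big(I(T)+\sigma^2Nc^2\big)^{1/2}+2\sigma\sqrt c.
\end{equation*}
With the stated choices, $c=(\beta+o(1))\log N/N$ and $I(T)=\mathcal O(\log N/N)$. This proves the upper bound in~\eqref{eq:sharp}.

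For the lower bound, apply Proposition~\ref{prop:lower} to an arbitrary schedule. If $T_0\le N^\beta/\log^3N$, then the initial-error term is at least a fixed multiple of $\log^3N/N$. Otherwise $\log T_0\ge(\beta-o(1))\log N$, and the noise term is at least $(\beta^2-o(1))\sigma^2\log^2N/N$.
\end{proof}

The two-phase schedule removes the logarithms from the initial-error term and gives a bound that is tight uniformly in the parameters.

\begin{theorem}[Iteration complexity of short steps]\label{thm:complexity}
In both settings, the least $N$ for which some short-step schedule satisfies $\G_N\le\epsilon^2$ is
\begin{equation*}
\Theta\big(\Lambda+s\log^2\Lambda\big),
\end{equation*}
with universal constants. A two-phase schedule attains this order. The lower bound $s\log^2\Lambda$ holds for all nonnegative schedules.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lower} gives $N\ge s\log^2\Lambda$. For short steps it also gives $1+\sqrt2N\ge T_0\ge\Lambda$.

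For the upper bound, take $c=\min\{1,1/(10s\log_2(40\Lambda))\}$. Let $N$ be the shortest horizon for which the two-phase schedule has $T_0\ge20\Lambda$. Then $T_0\le2T_1\le40\Lambda$. The ratios $u_k=\alpha_k/T_{k+1}$ lie in $[0,c]\subset[0,1]$, so $u_k\le\log_2(1+u_k)$. Summing gives $\sum_ku_k\le\log_2T_0$, and hence
\begin{equation*}
V_N\le c\log_2(40\Lambda)\le\frac1{10s}.
\end{equation*}
Since $I(T_0)\le\epsilon^2/10$, inequality~\eqref{eq:five} gives $\G_N\le\epsilon^2$. There are at most $40\Lambda$ unit steps. Every other step has $u_k=c$, so there are at most $\log_2(40\Lambda)/c$ of them.
\end{proof}

\subsection{Improvement by Large Stepsizes}
The term $\Lambda$ in Theorem~\ref{thm:complexity} comes from the cap on the stepsizes. Repeated balanced \texttt{silver} joins reach duration $T$ with about $T^r$ steps. However, by~\eqref{eq:nu}, each round multiplies the noise level by at least $1+\varrho^{-2}$. The next lemma avoids this growth by subdividing the few sub-blocks whose noise is amplified most.

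\begin{lemma}[Silver blocks with bounded noise]\label{lem:silver}
There is a universal constant $C_0$ such that, for every real $T\ge2$, some block of stochastic steps with duration $T$ and size at most $C_0T^r$ is certified with noise level at most $12$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:silver}.
\end{proof}

As in~\cite{bai2026}, we place the large steps first and finish with decreasing short steps.

\begin{theorem}[Iteration complexity with large steps]\label{thm:large}
In both settings, there is a predetermined nonnegative schedule with $\G_N\le\epsilon^2$ and
\begin{equation}
N=\mathcal O\big(\Lambda^r(1+s)^{1-r}+s\log^2\Lambda\big).\label{eq:large}
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

\begin{rem}
Since $\Lambda^r(1+s)^{1-r}\le\Lambda+1+s$, the order in~\eqref{eq:large} is never worse than that of Theorem~\ref{thm:complexity}. It is polynomially better than every short-step schedule when $s\le\Lambda^{1-\delta}$ for a fixed $\delta>0$. Whenever its second term dominates, it is optimal among all nonnegative schedules. We do not prove a matching lower bound for the first term, and we have not tried to optimize the large constant $C_0$.
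\end{rem}

\section{Conclusion}
The plain SG method makes the gradient of a smooth convex function small in $\mathcal O(\epsilon^{-2}\log^2(1/\epsilon))$ iterations, under either standard initial condition. Regularization is therefore unnecessary for the optimal exponent. What is needed is a known horizon and a rapidly decaying final phase, and geometric decay gives the best possible leading constant. When the noise is small, \texttt{silver} joins improve the dependence on the initial error as well. Two finer questions remain: whether the distance-setting lower bound in Proposition~\ref{prop:lower} is exact for all short-step schedules, and whether the first term of~\eqref{eq:large} is optimal among nonnegative schedules.

\begin{thebibliography}{99}\small
\bibitem{allenzhu2018} Z.~Allen-Zhu. How to make the gradients small stochastically: Even faster convex and nonconvex SGD. In \emph{NeurIPS}, 2018.
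\bibitem{altschuler2025} J.~M. Altschuler and P.~A. Parrilo. Acceleration by stepsize hedging: Silver stepsize schedule for smooth convex optimization. \emph{Mathematical Programming}, 2025.
\bibitem{bai2026} L.~Bai and B.~Zhou. Accelerating stochastic gradient method using large stepsize for smooth strongly convex minimization. arXiv:2608.15035, 2026.
\bibitem{condat2026} L.~Condat and P.~Richt\'arik. Exact last-iterate bounds and optimal stepsizes for proximal stochastic gradient descent. arXiv:2611.32428, 2026.
\bibitem{drori2020} Y.~Drori and O.~Shamir. The complexity of finding stationary points with stochastic gradient descent. In \emph{ICML}, 2020.
\bibitem{foster2019} D.~J. Foster, A.~Sekhari, O.~Shamir, N.~Srebro, K.~Sridharan, and B.~Woodworth. The complexity of making the gradient small in stochastic convex optimization. In \emph{COLT}, 2019.
\bibitem{ge2019} R.~Ge, S.~M. Kakade, R.~Kidambi, and P.~Netrapalli. The step decay schedule: A near optimal, geometrically decaying learning rate procedure for least squares. In \emph{NeurIPS}, 2019.
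\bibitem{ghadimi2013} S.~Ghadimi and G.~Lan. Stochastic first- and zeroth-order methods for nonconvex stochastic programming. \emph{SIAM Journal on Optimization}, 23(4), 2013.
\bibitem{grimmer2026} B.~Grimmer and Q.~Shen. Exact theory and optimal stepsizes for stochastic gradient descent in smooth convex minimization. arXiv:2610.42048, 2026.
\bibitem{grimmer2025} B.~Grimmer, K.~Shu, and A.~L. Wang. Composing optimized stepsize schedules for gradient descent. arXiv:2410.16249, 2024.
\bibitem{jeong2026} Y.~Jeong and Y.~Hong. Silver rate is sharp for gradient descent. arXiv:2611.30100, 2026.
\bibitem{ji2026} Y.~Ji, G.~Lan, and J.~Zhu. Computation of strong solutions to stochastic variational inequalities. arXiv:2609.04188, 2026.
\bibitem{kornowski2026} G.~Kornowski and O.~Shamir. Gradient descent's last iterate is often (slightly) suboptimal. arXiv:2604.13870, 2026.
\bibitem{lee2026} S.~Lee and D.~Kim. Accelerated algorithms for stochastic monotone inclusions with fixed queries. arXiv:2609.35631, 2026.
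\bibitem{li2021} X.~Li, Z.~Zhuang, and F.~Orabona. A second look at exponential and cosine step sizes: Simplicity, adaptivity, and performance. In \emph{ICML}, 2021.
\bibitem{taylor2017} A.~B. Taylor, J.~M. Hendrickx, and F.~Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Mathematical Programming}, 161, 2017.
\bibitem{ye2026} Y.~Ye and K.~Liu. Silver rate is (almost) optimal for gradient descent. arXiv:2609.09152, 2026.
\bibitem{zhang2024} Z.~Zhang and R.~Jiang. Accelerated gradient descent by concatenation of stepsize schedules. Preprint, 2024.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:join}}\label{app:join}
Run $(A,\alpha,B)$ from $x$. Let $x'$ be the iterate after $A$, let $g=\nabla f(x')$, and let $X$ be the terminal iterate. All iterates have finite second moments, so the expectations below are finite.

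Fix the history up to $x'$ and work under the corresponding regular conditional law. For almost every history, $x'$ is then deterministic and the remaining oracle calls satisfy Assumption~\ref{ass:oracle}. We write $\E'$ for expectation under this law. Define
\begin{equation*}
G:=\E'\norm{\nabla f(X)}^2-\Big(\nu_B+\frac{\alpha^2}{T_B^2}\Big)\sigma^2,\qquad D:=\E'\phi(X)-\phi(x'),
\end{equation*}
and define the vector $v$ by $\E'p(X)=p(x')-hg-T_Bv$.

\medskip\noindent\textbf{The certificate of $B$.}
Block $B$ starts at $p(x')-hg-\alpha\xi$, where the oracle error $\xi$ satisfies $\E'\xi=0$ and $\E'\norm\xi^2\le\sigma^2$. Apply~\eqref{eq:cert} to $B$ conditionally on $\xi$, and then average over $\xi$. For every fixed $y$, this gives
\begin{equation}
T_B^2G+2T_B\big(\E'\phi(X)-\phi(y)\big)+\E'\norm{p(X)-p(y)}^2\le\norm{p(x')-hg-p(y)}^2.\label{eq:B}
\end{equation}
The right-hand side equals $\norm{\E'p(X)-p(y)+T_Bv}^2$, and $\E'\norm{p(X)-p(y)}^2\ge\norm{\E'p(X)-p(y)}^2$. Expanding the square and dividing by $T_B$, we obtain
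\begin{equation}
T_BG+2\big(\E'\phi(X)-\phi(y)\big)\le2\ip{v}{\E'p(X)-p(y)}+T_B\norm v^2\qquad\forall y\in\R^d.\label{eq:affine}
\end{equation}

\medskip\noindent\textbf{Three comparisons.}
First, take $y$ in~\eqref{eq:affine} to be the terminal iterate of an independent continuation from the same history, and average over it. This copy has the same law as $X$, so the terms containing $\phi$ and $p$ cancel:
\begin{equation}
G\le\norm v^2.\label{eq:copy}
\end{equation}
Second, take $y=x'$ in~\eqref{eq:affine}:
\begin{equation}
2D+T_BG\le-2h\ip gv-T_B\norm v^2.\label{eq:start}
\end{equation}
Third, $\E'Q(X,x')\ge0$ states that $D\ge-h\norm g^2-T_B\ip gv$. Substituting this into~\eqref{eq:start} gives
\begin{equation}
T_BG\le2(T_B-h)\ip gv-T_B\norm v^2+2h\norm g^2.\label{eq:third}
\end{equation}

\medskip\noindent\textbf{Combining the comparisons.}
Set
\begin{equation*}
\mu:=\frac{T_A}{T_B+h}>0\qquad\text{and}\qquad\theta:=\mu(T_B-h)-h=\frac{T_AT_B-hT}{T_B+h}.
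\end{equation*}
In both cases of the theorem, $\theta\ge0$. We also have $T-\mu T_B\ge0$. Indeed, $\mu T_B\le T_A\le T$ in case (a), while $\mu\le1$ and $T_B\le T$ in case (b).

Add~\eqref{eq:start}, $\mu$ times~\eqref{eq:third}, and $T-\mu T_B$ times~\eqref{eq:copy}. The left-hand side is $2D+(T+T_B)G$. Using $T_A=\mu(T_B+h)$, the coefficients of $\ip gv$, $\norm v^2$, and $\norm g^2$ on the right-hand side are, respectively,
\begin{equation*}
2\mu(T_B-h)-2h=2\theta,\qquad T-T_B-2\mu T_B=-\theta,\qquad 2\mu h=T_A-h-\theta.
\end{equation*}
The right-hand side is therefore $(T_A-h)\norm g^2-\theta\norm{g-v}^2$, and we conclude that
\begin{equation}
2D+(T+T_B)G\le(T_A-h)\norm g^2.\label{eq:key}
\end{equation}

\medskip\noindent\textbf{The certificate of the joined block.}
Multiply~\eqref{eq:key} by $T-T_B=T_A+h\ge0$ and add~\eqref{eq:B}. For every $y$,
\begin{align}
&\E'\Phi_T(X,y)-\Big(\nu_B+\frac{\alpha^2}{T_B^2}\Big)T^2\sigma^2\notag\\
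&\qquad\le2(T_A+h)\big(\phi(x')-\phi(y)\big)+(T_A^2-h^2)\norm g^2+\norm{p(x')-hg-p(y)}^2\notag\\
&\qquad=\Phi_{T_A}(x',y)-2hQ(y,x').\label{eq:final}
\end{align}
In case (a), drop the nonpositive term $-2hQ(y,x')$ and average over the history. The certificate of $A$ bounds the result by $\norm{x-p(y)}^2+\nu_AT_A^2\sigma^2$. In case (b), $x'=x$, and~\eqref{eq:empty} shows that the last line of~\eqref{eq:final} equals $\norm{x-p(y)}^2-2\alpha Q(y,x)\le\norm{x-p(y)}^2$. In either case we obtain~\eqref{eq:cert} with the noise level~\eqref{eq:nu}.

\medskip\noindent\textbf{Exact blocks.}
We use induction on the number of steps, starting from~\eqref{eq:empty}. Let $A$ be empty and $h\in[-1,0]$. Suppose the middle step and all steps of $B$ are exact, with stepsizes in $[0,1]$, and that $B$ is certified with noise level zero. Then~\eqref{eq:B}, \eqref{eq:copy}, and~\eqref{eq:start} hold with $G=\norm{\nabla f(X)}^2$. Exact steps do not increase the gradient norm, so $G\le\norm g^2$ as well. Since $T=1+(T_B+h)$ and $T_B+h\ge0$,
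\begin{equation*}
2D+(T+T_B)G\le-h\big(\norm g^2+\norm v^2\big)-T_B\norm v^2+\norm g^2+(T_B+h)\norm v^2=(1-h)\norm g^2.
\end{equation*}
This is~\eqref{eq:key}. The preceding paragraph then applies as in case (b), with no noise term. \qed

\section{Proofs for Common and Horizon-Free Schedules}
\subsection{Proof of Corollary~\ref{cor:poly}}\label{app:common}
We have $T_0-1\asymp aN$. By Proposition~\ref{prop:lower}, reaching the target requires $aN=\Omega(\Lambda)$, so we may assume that $aN$ is bounded below by a positive constant.

Put $j=N-k$ and $j_0=N(aN)^{-1/(q+1)}$, so that $1\le j_0=\mathcal O(N)$. Then $\alpha_k\asymp j^q/j_0^{q+1}$ and $T_{k+1}\asymp T_k\asymp1+(j/j_0)^{q+1}$. The indices $j\le j_0$ contribute $\Theta(1/j_0)$ to $V_N$. The remaining indices contribute $\mathcal O(\sum_{j>j_0}j^{-2})=\mathcal O(1/j_0)$. Hence
\begin{equation*}
V_N\asymp\frac{(aN)^{1/(q+1)}}{N}.
\end{equation*}
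The requirements $aN=\Omega(\Lambda)$, $a\le1$, and $V_N\le1/s$ force $N=\Omega(\Lambda+s\Lambda^{1/(q+1)})$. Conversely, take $a=C\Lambda/N$ and $N\ge C^2(\Lambda+s\Lambda^{1/(q+1)})\,C'$ for sufficiently large constants $C$ and $C'$. Then~\eqref{eq:five} gives $\G_N\le\epsilon^2$. \qed

\subsection{Proof of Proposition~\ref{prop:anytime}}\label{app:anytime}
\textbf{Lower bound.}
Suppose $\G_n\le Cn^{-\gamma}$ for all $n\ge n_0$, and write $S_n=\sum_{k<n}\alpha_k$. Proposition~\ref{prop:lower} gives
\begin{equation}
1+S_n\ge C'n^{1-\gamma},\label{eq:Sn}
\end{equation}
where $C'=R/\sqrt C$ in the distance setting and $C'=\Delta/C$ in the gap setting. It also gives $\sigma^2\alpha_{n-1}^2\le\G_n\to0$.

Let $n_{i+1}$ be the first index with $S_{n_{i+1}}-S_{n_i}\ge1$. Since $\alpha_k\to0$, we have $S_{n_i}=(1+o(1))i$. At horizon $n_{i+1}$, keep only the last $n_{i+1}-n_i$ terms of the sum in~\eqref{eq:TV}. The second bound in~\eqref{eq:lower}, applied to these steps, shows that
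\begin{equation*}
\frac{\sigma^2\log^22}{n_{i+1}-n_i}\le Cn_{i+1}^{-\gamma}.
\end{equation*}
By concavity,
\begin{equation*}
n_{i+1}^{1-\gamma}-n_i^{1-\gamma}\ge(1-\gamma)n_{i+1}^{-\gamma}(n_{i+1}-n_i)\ge\frac{(1-\gamma)\sigma^2\log^22}{C}.
\end{equation*}
Sum over $i$, substitute into~\eqref{eq:Sn}, and let $i\to\infty$. This yields $C\ge C'(1-\gamma)\sigma^2\log^22$. Thus $C^{3/2}\ge R\sigma^2\log^22/3$ in the distance setting, and $C^2\ge\Delta\sigma^2\log^22/2$ in the gap setting. Both imply the stated constants.

\medskip\noindent\textbf{Upper bound.}
Let $\alpha_k=(k+1)^{-\gamma}$ and $N=n$. Then $T_0\ge n^{1-\gamma}$, so $I(T_0)=\mathcal O(n^{-\gamma})$. For $k\le n/2$ we have $T_{k+1}\ge n^{1-\gamma}/2$. These indices contribute at most $4n^{2\gamma-2}\sum_{k<n}(k+1)^{-2\gamma}=\mathcal O(n^{-\gamma})$ to $V_n$. For $k>n/2$, the inequality $T_k\le2T_{k+1}$ gives
\begin{equation*}
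\frac{\alpha_k^2}{T_{k+1}^2}\le2\Big(\frac n2\Big)^{-\gamma}\Big(\frac1{T_{k+1}}-\frac1{T_k}\Big),
\end{equation*}
and these terms sum to $\mathcal O(n^{-\gamma})$. The claim follows from~\eqref{eq:five}. \qed

\section{Proofs for Large Stepsizes}
Both proofs use the following way of doubling the duration of a block.

\begin{lemma}[Doubling]\label{lem:double}
Let $B$ be certified with duration $t\ge2$ and noise level $\nu$, and let $m$ be a positive integer.
\begin{enumerate}
\item[(i)] Let $A$ be certified with duration $t/m$ and noise level at most $b$. Placing $m$ copies of $A$ before $B$ by \texttt{serial} joins gives a certified block of duration $2t$, size $|B|+m|A|$, and noise level at most $\nu+(b+1)/m$.
\item[(ii)] Let $t\le2m$. Placing $2m$ steps of length $t/(2m)$ before $B$ gives a certified block of duration $2t$, size $|B|+2m$, and noise level at most $\nu+1/(2m)$.
\end{enumerate}
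\end{lemma}
\begin{proof}
In (i), $t/m\ge1$ because it is a duration. By~\eqref{eq:nu}, each join adds at most $1/t^2+b/m^2\le(b+1)/m^2$. In (ii), case (b) of Theorem~\ref{thm:join} applies, and each step adds at most $1/(2m)^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:silver}}\label{app:silver}
For $T\ge2$, let $U(T)$ be the block of duration $T$ whose first step lies in $(0,1]$ and whose other steps equal one. Its last step equals one, and its size is $\lceil T\rceil$. By Theorem~\ref{thm:join}, it is certified with noise level at most $\sum_{j\ge1}j^{-2}<2$.

Since $4r>3$, we can fix an integer $K\ge2$ with $40K^{4(1-r)}\le K$. We prove the following claim: for all $T\ge2$ and $b\ge12$, there is a certified block of stochastic steps with
\begin{equation}
\text{duration }T,\qquad\text{noise level at most }b,\qquad\text{and size at most }3T^r(1+Kb^{-1/4}).\label{eq:claim}
\end{equation}
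The lemma is the case $b=12$. Each construction below invokes the claim only for durations in $[2,T/2]$, so we use induction on $\lfloor\log_2T\rfloor$.

\medskip\noindent\textbf{The case $T<2\varrho$.}
Take $U(T)$, whose size is at most $5\le3\cdot2^r\le3T^r$.

\medskip\noindent\textbf{The case $T\ge2\varrho$ and $b\ge20$.}
Let $A$ and $B$ be the blocks from~\eqref{eq:claim} with duration $T/\varrho$ and noise budgets $2b$ and $0.6b$, respectively. Their \texttt{silver} join has $h=T/\varrho^2$, and its duration is $T$ because $\varrho^2=2\varrho+1$. Also $\alpha/T_B\le1/2+1/\varrho<1$. By~\eqref{eq:nu}, its noise level is at most
\begin{equation*}
0.6b+1+2b/\varrho^2\le0.95b+1\le b.
\end{equation*}
Since $\varrho^r=2$ and $2^{-1/4}+0.6^{-1/4}<2$, its size is at most
\begin{equation*}
\tfrac32T^r\Big(2+Kb^{-1/4}\big(2^{-1/4}+0.6^{-1/4}\big)\Big)\le3T^r(1+Kb^{-1/4}).
\end{equation*}

\medskip\noindent\textbf{The case $T\ge2\varrho$ and $12\le b<20$.}
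For every $H\in[2,T/2]$, the induction hypothesis supplies a block of duration $H$, noise level at most $K^4$, and size at most $6H^r$. Put $t_j=2^{-j}T$ and $m_j=2^jK^4$. Let $J\ge0$ be the least integer with $t_{J+1}<2m_{J+1}$. Then $t_j\ge2m_j$ for $1\le j\le J$, and $2\le t_J<8m_J$.

Start with $U(t_J)$, whose size is at most $2t_J\le6m_J^{1-r}t_J^r$. For $j=J,\ldots,1$, apply Lemma~\ref{lem:double}(i) with $t=t_j$, $m=m_j$, and $H=t_j/m_j$. The resulting block has duration $T$ and noise level at most
\begin{equation*}
2+\sum_{j\ge1}\frac{K^4+1}{2^jK^4}\le4.
\end{equation*}
Stage $j$ adds at most $6m_j^{1-r}t_j^r$ to the size. The total size is therefore at most
\begin{equation*}
12K^{4(1-r)}T^r\sum_{j\ge0}2^{j(1-2r)}\le40K^{4(1-r)}T^r\le KT^r\le3T^rKb^{-1/4}.
\end{equation*}
This completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{app:large}
Choose the integer $J$ so that $T:=2^{J+1}\in[16\Lambda,32\Lambda)$. Set
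\begin{equation*}
n=1+\lceil208s\rceil,\qquad t_j=2^{-j}T,\qquad m_j=n\min\{2^j,J\}\quad(1\le j\le J).
\end{equation*}
We build the schedule backward. It ends with $n$ steps of length $1/n$. When declared exact, these steps form a certified block of duration $t_J=2$ and noise level zero.

For $j=J,\ldots,1$, we double the duration from $t_j$ to $t_{j-1}$. If $t_j\ge2m_j$, we use Lemma~\ref{lem:double}(i) with $m=m_j$ and the block of duration $t_j/m_j$ from Lemma~\ref{lem:silver}. Otherwise we use Lemma~\ref{lem:double}(ii) with $m=m_j$.

The final block has duration $T$ and noise level at most
\begin{equation*}
\sum_{j=1}^J\frac{13}{m_j}\le\frac{13}n\sum_{j=1}^J\Big(2^{-j}+\frac1J\Big)\le\frac{26}n\le\frac1{8s}.
\end{equation*}
Since $I(T)\le\epsilon^2/8$, Lemma~\ref{lem:guarantee} gives $\sqrt{\G_N}\le\epsilon/2+\sigma/\sqrt n\le\epsilon$.

It remains to count the steps. A stage of the first kind adds at most $C_0m_j^{1-r}t_j^r\le C_0n^{1-r}T^r2^{j(1-2r)}$ steps. A stage of the second kind adds $2m_j\le2nJ$ steps. Hence
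\begin{equation*}
N\le3C_0n^{1-r}T^r+2nJ^2+n.
\end{equation*}
Finally, $n=\mathcal O(1+s)$, $T=\mathcal O(\Lambda)$, $J=\mathcal O(\log\Lambda)$, and $\log^2\Lambda=\mathcal O(\Lambda^r)$, which proves~\eqref{eq:large}. \qed

\end{document}
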